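\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}

\newtheorem*{theoremT}{Theorem \ref{thmTachikawa}}
\newtheorem*{theoremG}{Theorem \ref{thmGolod}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\syz}{syz}

\newcommand{\fm}{\mathfrak m}
\newcommand{\rh}{\mathrm h}
\newcommand{\rH}{\mathrm H}

\begin{document}

\title[Short proofs of two theorems on syzygies]{Short proofs of two theorems on syzygies of the residue field of a local ring}
\author{Claude}
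\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuong and Kobayashi characterized Golod rings by a recursive decomposition of the syzygies of the residue field. We give a short, self-contained proof of both directions of their theorem. The Golod property is deduced from two inequalities of power series, with no reduction to depth zero. The argument needs only that the Betti numbers of the residue field eventually obey Golod's recurrence, so it also answers one of their questions. We also shorten their proof of the Tachikawa conjecture for Cohen-Macaulay local rings over which one syzygy of the residue field splits off from another.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring, with embedding dimension $e$ and codepth $c=e-\depth R$. All modules are finitely generated, and $\syz_n^R(M)$ and $\beta_n(M)$ stand for the $n$-th syzygy and the $n$-th Betti number of a module $M$. We write $K$ for the Koszul complex on minimal generators $x_1,\dots,x_e$ of $\fm$, and we set $\rh_i(M)=\dim_k\rH_i(K\otimes_RM)$.

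Several properties of $R$ can be read off from the direct summands of the modules $\syz_n^R(k)$. A non-zero free summand forces $R$ to be regular, by Dutta \cite{Dut89}. A non-zero summand of finite Gorenstein dimension forces $R$ to be Gorenstein, by Ferraro \cite{Fer26}. Dao-Kobayashi-Takahashi \cite[Theorem 4.1]{DKT20} recognize Burch rings of depth zero by a summand $k$ in $\syz_2^R(k)$. Over a Golod ring, Cuong-Dao-Eisenbud-Kobayashi-Polini-Ulrich \cite[Theorem 1.1]{CDEKPU25} found that $\syz_{e+1}^R(k)$ is a direct sum of lower syzygies of $k$.

Cuong-Kobayashi \cite{CK25} proved two main theorems in this direction, and the purpose of this paper is to simplify both proofs. The first theorem verifies the Tachikawa conjecture, in the commutative form of \cite{ABS05}, under the following condition.

\medskip
$(\ast)$ For some integers $a,b\ge 0$ with $a\ne b$, the module $\syz_a^R(k)$ is isomorphic to a direct summand of $\syz_b^R(k)$.
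\medskip

\begin{theoremT}
Assume that $R$ is Cohen-Macaulay, has a canonical module $\omega$, and satisfies $(\ast)$. If $\Ext_R^i(\omega,R)=0$ for all $i\gg0$, then $R$ is a hypersurface.
\end{theoremT}

This is \cite[Theorem 2.12]{CK25}, where vanishing is assumed for all $i>0$. We keep the idea, used there, of dualizing a minimal resolution. Counting Bass numbers then replaces the passage through $\Tor$-vanishing and canonical duality for maximal Cohen-Macaulay modules. Avramov's theorem \cite{Avr96} on extremal modules is also no longer needed.

The second theorem, where the simplification is greatest, characterizes Golod rings.

\begin{theoremG}
For any Noetherian local ring $R$, the four conditions below are equivalent.
\begin{itemize}
\item[(a)] $R$ is Golod.
\item[(b)] $\syz_{e+1}^R(k)\cong\bigoplus_{j=1}^c\syz_{e-j}^R(k)^{\oplus\rh_j(R)}$.
\item[(c)] $\syz_{e+1+m}^R(k)\cong\bigoplus_{j=1}^c\syz_{e-j+m}^R(k)^{\oplus\rh_j(R)}$ for every $m\ge0$.
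\item[(d)] $\beta_n(k)=\sum_{j=1}^c\rh_j(R)\beta_{n-j-1}(k)$ for all $n\gg0$.
\end{itemize}
\end{theoremG}

The equivalence of (a), (b) and (c) is \cite[Theorem 3.10]{CK25}. The proof given there reduces modulo a maximal regular sequence, computes Koszul homology of syzygies of $k$, and runs a descending induction through two interlocking families of identities. For (a) $\Rightarrow$ (b) it quotes \cite{CDEKPU25}, which relies on Golod's resolution and its Massey operations.

None of these steps is used here. We attach to each module $M$ a power series $\Delta_M$ with non-negative coefficients, such that $\Delta_k=0$ is the definition of a Golod ring. With $P_M$ denoting the Poincar\'e series, we show that
\[
t^n\Delta_{\syz_n^R(M)}\preceq\Delta_M
\qquad\text{and}\qquad
P_M\Delta_k\preceq P_k\Delta_M
\]
coefficientwise. Condition (d) says that $\Delta_k$ is a polynomial. The first inequality then gives $\Delta_M=0$ for a high syzygy $M$ of $k$, and the second gives $\Delta_k=0$. The dimension count behind the second inequality also proves (a) $\Rightarrow$ (c). Since (d) concerns only large $n$, we obtain an affirmative answer to \cite[Question 3.11]{CK25} with no further work.

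The ingredients have precedents, and our contribution is to combine them in this way. The first inequality is a summed form of the estimates in \cite[Lemma 3.3]{CK25}. The dimension count is the formality criterion of Kobayashi-Mifune \cite[Theorem 2.1]{KM26}, who applied it to the dominance of Golod rings. They trace the special case that yields our second inequality to Avramov-Iyengar-Miller \cite[Theorem 6.1.1]{AIM06}. The fact that $\Delta_M=0$ for some $M\neq0$ implies $\Delta_k=0$ is a theorem of Levin \cite{Lev85} and Lescot \cite{Les90} on Golod modules; see also \cite[Theorem 5.3.2]{Avr98} and Burke \cite{Bur15}. We assume none of these results, and everything needed from them is proved below.

Section 2 contains the proof of Theorem \ref{thmTachikawa}, and Section 3 that of Theorem \ref{thmGolod}. The two sections are independent.

\section{Syzygy direct summands, Bass numbers and the Tachikawa conjecture}

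We call $R$ a \emph{hypersurface} if its completion is a quotient of a regular local ring by a principal ideal, possibly zero. The \emph{Bass numbers} of $R$ are $\mu^i=\dim_k\Ext^i_R(k,R)$. We use the following classical theorem of Gulliksen \cite{Gul80}; see also \cite[Section 8.1]{Avr98}.

\begin{theorem}\label{Gulliksen}
If $\beta_n(k)$ is bounded above by a polynomial in $n$, then $R$ is a complete intersection. If it is bounded above by a constant, then $R$ is a hypersurface.
\end{theorem}

For the rest of this section we assume $(\ast)$ and fix a decomposition
\[
\syz_b^R(k)\cong\syz_a^R(k)\oplus N.
\]
Apply $\Tor_i^R(-,M)$ and $\Ext^i_R(-,R)$ to it. For every module $M$ and every $i\ge1$, dimension shifting gives
\begin{align}
\beta_{b+i}(M)&=\beta_{a+i}(M)+\dim_k\Tor_i^R(N,M),\label{eqBetti}\\
\mu^{b+i}&=\mu^{a+i}+\dim_k\Ext^i_R(N,R).\label{eqBass}
\end{align}
The next lemma isolates the dualization argument from the proof of \cite[Theorem 2.12]{CK25}.

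\begin{lemma}\label{bounded}
Suppose $a<b$. If $\Ext_R^i(M,R)=0$ for all $i\gg0$, then the Betti numbers of $M$ are bounded.
\end{lemma}

\begin{proof}
After replacing $M$ by a syzygy, we have $\Ext_R^i(M,R)=0$ for all $i>0$. Let $G$ be the minimal free resolution of $M$, and write $(-)^*=\Hom_R(-,R)$. Given $n\ge1$, set $s=n+b+1$ and $L=\Cok(G_{s-1}^*\to G_s^*)$. The sequence
\[
G_0^*\to G_1^*\to\cdots\to G_s^*\to L\to0
\]
is exact, and its maps between free modules have entries in $\fm$. Hence $\beta_i(L)=\beta_{s-i}(M)$ for $0\le i<s$. Applying \eqref{eqBetti} to $L$, we get
\[
\beta_{n+b-a}(M)=\beta_{a+1}(L)\le\beta_{b+1}(L)=\beta_n(M).
\]
As $b-a>0$ and $n\ge1$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{Bass}
If $R$ satisfies $(\ast)$ and its Bass numbers are bounded, then $R$ is a hypersurface.
\end{proposition}

\begin{proof}
By Theorem \ref{Gulliksen}, it suffices to bound the Betti numbers of $k$. If $a>b$, they are bounded because \eqref{eqBetti} gives $\beta_{a+i}(k)\le\beta_{b+i}(k)$ for all $i\ge1$.

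Let $a<b$. By \eqref{eqBass}, the numbers $\mu^n$ with $n>a$ are non-decreasing along each residue class modulo $b-a$. Being bounded, they are eventually constant along each class, so $\Ext_R^i(N,R)=0$ for $i\gg0$. By Lemma \ref{bounded} the Betti numbers of $N$ are bounded, and then \eqref{eqBetti} with $M=k$ shows that $\beta_n(k)$ grows at most linearly. Thus $R$ is a complete intersection by Theorem \ref{Gulliksen}. In particular $R$ is Gorenstein, so Lemma \ref{bounded} applies to $M=k$.
\end{proof}

\begin{theorem}\label{thmTachikawa}
Assume that $R$ is Cohen-Macaulay, has a canonical module $\omega$, and satisfies $(\ast)$. If $\Ext_R^i(\omega,R)=0$ for all $i\gg0$, then $R$ is a hypersurface.
\end{theorem}

\begin{proof}
If $a>b$, the first paragraph of the preceding proof applies unchanged. If $a<b$, then $\omega$ has bounded Betti numbers by Lemma \ref{bounded}. These are the Bass numbers of $R$, shifted by $d=\dim R$. Indeed, $R\simeq\RHom_R(\omega,\omega)$ gives
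\[
\RHom_R(k,R)\simeq\RHom_R(\omega,\RHom_R(k,\omega)),
\]
and $\RHom_R(k,\omega)$ is $k$ placed in cohomological degree $d$, whence $\mu^{d+i}=\beta_i(\omega)$. Now apply Proposition \ref{Bass}.
\end{proof}

\begin{remark}
Since $\mu^{d+i}=\beta_i(\omega)$, Proposition \ref{Bass} also contains \cite[Theorem 2.13]{CK25}, and extends it to rings that need not be Cohen-Macaulay.
\end{remark}

\section{Poincar\'e series, syzygy decomposition and Golod rings}

In this section $R$ is an arbitrary Noetherian local ring and $F$ is the minimal free resolution of $k$. A \emph{minimal complex} is a complex $X$ of finitely generated free modules with $X_n=0$ for $n<0$ and $\partial X\subseteq\fm X$. Shifts are indexed by $X[q]_n=X_{n-q}$. For power series $f,g\in\mathbb Z[[t]]$, the notation $f\preceq g$ means that $g-f$ has non-negative coefficients.

Recall that $\fm$ annihilates $\rH(K\otimes_RM)$ for every module $M$, and that $\rh_j(R)=0$ for $j>c$; see \cite[Proposition 1.6.5 and Theorem 1.6.17]{BH98}. Put
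\[
P_M=\sum_{n\ge0}\beta_n(M)t^n,\qquad
H_M=\sum_{i=0}^e\rh_i(M)t^i,\qquad
D=1-\sum_{j=1}^c\rh_j(R)t^{j+1},
\]
and define
\[
\Delta_M=H_M-DP_M.
\]
By definition, $R$ is \emph{Golod} when $P_k=(1+t)^e/D$. Since $H_k=(1+t)^e$, this says precisely that $\Delta_k=0$.

We begin with the dimension count. It is the criterion of \cite[Theorem 2.1]{KM26}, stated for minimal complexes.

\begin{lemma}\label{count}
Let $X$ be a minimal complex with $\fm\rH(X)=0$, and put $r_q=\dim_k\rH_q(X)$. Then
\[
\sum_{n\ge0}(\rank X_n)t^n\preceq P_k\cdot\sum_{q\ge0}r_qt^q.
\]
If equality holds, then $X\cong\bigoplus_{q\ge0}F[q]^{\oplus r_q}$ as complexes.
\end{lemma}

\begin{proof}
Consider the first quadrant K\"unneth spectral sequence \cite[Theorem 5.6.4]{Wei94}
\[
E^2_{p,q}=\Tor_p^R(k,\rH_q(X))\Longrightarrow\rH_{p+q}(k\otimes_RX)=k\otimes_RX_{p+q}.
\]
The inequality holds because $\dim_kE^2_{p,q}=\beta_p(k)r_q$.

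In the case of equality we have $E^2=E^\infty$. So the edge maps $\rH_q(X)=E^2_{0,q}\to k\otimes_RX_q$, which are induced by $X\to k\otimes_RX$, are injective. Choose $k$-linear left inverses for them. The resulting composite
\[
X\to k\otimes_RX\to\rH(X)
\]
is a quasi-isomorphism, where the last two complexes have zero differential. Hence $X$ and $\bigoplus_qF[q]^{\oplus r_q}$ are both free resolutions of the complex $\rH(X)$, and so they are homotopy equivalent. A homotopy equivalence of minimal complexes is bijective modulo $\fm$, and is therefore an isomorphism.
\end{proof}

We can now prove the two inequalities announced in the introduction.

\begin{lemma}\label{defect}
For every module $M$ and every $n\ge0$, one has
\begin{enumerate}
\item $0\preceq t^n\Delta_{\syz_n^R(M)}\preceq\Delta_M$;
\item $P_M\Delta_k\preceq P_k\Delta_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $M'=\syz_1^R(M)$ and $r=\beta_0(M)=\rh_0(M)$. In the long exact sequence of Koszul homology associated with $0\to M'\to R^{\oplus r}\to M\to0$, the map $\rH_0(K)^{\oplus r}\to\rH_0(K\otimes_RM)$ is bijective. Hence
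\[
\rh_0(M')\le\rh_1(M),\qquad
\rh_i(M')\le\rh_{i+1}(M)+r\,\rh_i(R)\quad\text{for }i\ge1.
\]
Together these say that $tH_{M'}\preceq H_M-rD$. Subtracting the identity $tDP_{M'}=DP_M-rD$, we obtain $t\Delta_{M'}\preceq\Delta_M$. By iteration, $t^n\Delta_{\syz_n^R(M)}\preceq\Delta_M$ for all $n$. The left side has no terms of degree less than $n$, so letting $n$ grow shows that $0\preceq\Delta_M$. This holds for every module, in particular for $\syz_n^R(M)$.

(2) Let $G$ be the minimal free resolution of $M$. Then $K\otimes_RG$ is a minimal complex with homology $\rH(K\otimes_RM)$, so Lemma \ref{count} gives $(1+t)^eP_M\preceq P_kH_M$. Subtract $DP_kP_M$ from both sides.
\end{proof}

To decompose the syzygies over a Golod ring we also need a well-known observation of Serre, whose proof we recall.

\begin{lemma}\label{Serre}
Let $\varphi\colon K\to F$ be a chain map extending the identity of $K_0=R=F_0$. Then every $\varphi_p$ is split injective.
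\end{lemma}

\begin{proof}
Let $p\ge1$ and assume that $\varphi_{p-1}$ is split injective. It suffices to show that $k\otimes_R\varphi_p$ is injective. If $u\in K_p$ and $\varphi(u)\in\fm F_p$, then $\varphi(\partial u)=\partial\varphi(u)\in\fm^2F_{p-1}$, so $\partial u\in\fm^2K_{p-1}$. Let $u_I$, for $|I|=p$, be the coordinates of $u$ in the standard basis. The coordinates of $\partial u$ are $\sum_{i\notin J}\pm u_{J\cup\{i\}}x_i$, for $|J|=p-1$. As the $x_i$ are linearly independent modulo $\fm^2$, every $u_I$ lies in $\fm$.
\end{proof}

\begin{theorem}\label{thmGolod}
For any Noetherian local ring $R$, the four conditions below are equivalent.
\begin{itemize}
\item[(a)] $R$ is Golod.
\item[(b)] $\syz_{e+1}^R(k)\cong\bigoplus_{j=1}^c\syz_{e-j}^R(k)^{\oplus\rh_j(R)}$.
\item[(c)] $\syz_{e+1+m}^R(k)\cong\bigoplus_{j=1}^c\syz_{e-j+m}^R(k)^{\oplus\rh_j(R)}$ for every $m\ge0$.
\item[(d)] $\beta_n(k)=\sum_{j=1}^c\rh_j(R)\beta_{n-j-1}(k)$ for all $n\gg0$.
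\end{itemize}
\end{theorem}

\begin{proof}
For (c) $\Rightarrow$ (b), take $m=0$. For (b) $\Rightarrow$ (d), compare the Betti numbers of the two sides.

(d) $\Rightarrow$ (a). The recurrence means that $DP_k$ is a polynomial, and hence so is $\Delta_k$. Choose $n$ such that $\Delta_k$ has no terms of degree $\ge n$, and let $M=\syz_n^R(k)$. By Lemma \ref{defect}(1) we have $0\preceq t^n\Delta_M\preceq\Delta_k$, which forces $\Delta_M=0$. Lemma \ref{defect}(2) now yields
\[
0\preceq P_M\Delta_k\preceq P_k\Delta_M=0.
\]
If $M\ne0$, it follows that $\Delta_k=0$. If $M=0$, then $R$ is regular, so $P_k=(1+t)^e$ and $D=1$, and again $\Delta_k=0$.

(a) $\Rightarrow$ (c). By Lemma \ref{Serre} we may regard $K$ as a subcomplex of $F$ such that $X=F/K$ is a minimal complex. The long exact homology sequence gives $\rH_0(X)=\rH_1(X)=0$ and $\rH_{j+1}(X)\cong\rH_j(K)$ for $j\ge1$. Since $R$ is Golod,
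\[
\sum_{n\ge0}(\rank X_n)t^n=P_k-(1+t)^e=P_k(1-D)=P_k\cdot\sum_{j=1}^c\rh_j(R)t^{j+1}.
\]
This is the case of equality in Lemma \ref{count}, so
\[
X\cong\bigoplus_{j=1}^cF[j+1]^{\oplus\rh_j(R)}.
\]
Let $n=e+1+m$ with $m\ge0$, and take the cokernel of the differential from degree $n+1$ to degree $n$ on each side. As $X$ agrees with $F$ in degrees greater than $e$, the left side gives $\syz_n^R(k)$. The right side gives $\bigoplus_{j=1}^c\syz_{n-j-1}^R(k)^{\oplus\rh_j(R)}$.
\end{proof}

We close with the two questions raised at the end of \cite{CK25}.

\begin{remark}
Suppose the isomorphism in (c) holds for a single $m\ge1$. Comparing Betti numbers gives the recurrence in (d) for all $n\ge e+1+m$, so $R$ is Golod. This answers \cite[Question 3.11]{CK25}. Our argument depends on the multiplicities being exactly $\rh_j(R)$, so it does not settle \cite[Question 3.12]{CK25}, which allows arbitrary direct summands of sums of lower syzygies.
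\end{remark}

\end{document}
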